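\documentclass[1p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\begin{document}

\begin{frontmatter}

\title{On weighted majority edge-colourings and the Chung--Ross conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-colouring of an edge-weighted multigraph is a \textit{$\frac1k$-majority} colouring if no colour carries more than $\frac1k$ of the weight at any vertex. At a single vertex, finding one is a bin packing problem. Chung and Ross conjectured in 1991 that if the weights at each vertex of a bipartite multigraph fit into $m$ unit bins, then its edges can be coloured with $2m-1$ colours so that every colour has weight at most $1$ at every vertex. We prove this for all sufficiently large $m$. In fact $1.7m$ colours suffice, while $\frac43m$ may be necessary. We also show that a related conjecture of Feige and Singh, which asks for $2k-1$ colours when all weighted degrees are less than $k$, is false for every $k\geq2$, but true with $(2+o(1))k$ colours. Finally, we prove that every weighted simple graph which has a $\frac1k$-majority edge-colouring has one with $(3+o(1))k$ colours, and that the constant $3$ is best possible.
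\end{abstract}

\end{frontmatter}

\section{Introduction}

For an integer $k\geq 2$, a \textit{$\frac1k$-majority edge-colouring} of a graph is a colouring of its edges in which no colour appears more than $d(v)/k$ times at any vertex $v$. These colourings were introduced by Bock, Kalinowski, Pardey, Pil\'sniak, Rautenbach and Wo\'zniak~\cite{Bock}, following work on majority colourings of digraphs~\cite{Kreutzer}. P\k{e}ka{\l}a and Przyby{\l}o~\cite{PP} asked which minimum degree guarantees that $k+1$ colours suffice. They conjectured that the answer is $k^2$, and proved that it is $k(k-1)$ for bipartite graphs. The latter is exactly the bound forced by looking at one vertex at a time.

As long as all edges count equally, the passage from single vertices to the whole graph is governed by the classical theory of edge-colourings. For instance, Hakimi and Kariv~\cite{HK} proved that $\max_v\lceil (d(v)+1)/f(v)\rceil$ colours suffice to colour a simple graph so that each colour appears at most $f(v)$ times at each vertex $v$. For $f(v)=\lfloor d(v)/k\rfloor$ and minimum degree at least $k^2$, this gives the conjectured $k+1$ colours. When the edges carry weights, the same passage is a long-standing problem already for bipartite graphs. It is the subject of this paper.

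Our multigraphs are finite and have no loops or isolated vertices. Each edge $e$ has a weight $w(e)>0$, and $w(v)$ denotes the total weight of the edges at a vertex $v$. An edge-colouring is a \textit{$\frac1k$-majority} colouring if every colour has weight at most $w(v)/k$ at every vertex $v$. Such a colouring exists if and only if $w(e)\leq w(v)/k$ whenever $v\in e$, and in this case we call the multigraph \textit{$k$-admissible}. For unit weights this means that the minimum degree is at least $k$. One may then split all vertices into vertices of degrees between $k$ and $2k-1$. The theorems of K\H{o}nig and Vizing now show that $2k-1$ colours suffice for bipartite multigraphs, and $2k$ for simple graphs.

\begin{problem}\label{MainProblem}
How many colours are needed in $\frac1k$-majority edge-colourings of $k$-admissible weighted graphs?
\end{problem}

It is convenient to give each vertex $v$ a \textit{capacity} $b(v)$, no smaller than the weight of any edge at $v$. A colouring is \textit{feasible} if every colour has weight at most $b(v)$ at every $v$. Majority colourings correspond to $b(v)=w(v)/k$. If the multigraph is \textit{weight-regular}, that is, all $w(v)$ are equal, then we may rescale so that all capacities are $1$. For unit capacities, let $m(G)$ be the least $m$ such that the weights at each single vertex of $G$ can be packed into $m$ bins of size $1$. The bipartite case of this setting describes routing in multirate Clos networks, and it has two central conjectures.

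\begin{conjecture}[Chung and Ross~\cite{CR}]\label{ConjCR}
Every weighted bipartite multigraph $G$ with unit capacities has a feasible colouring with $2m(G)-1$ colours.
\end{conjecture}

\begin{conjecture}[Feige and Singh~\cite{FS}]\label{ConjFS}
Let $k$ be a positive integer. Every weighted bipartite multigraph with unit capacities and with $w(v)<k$ for all $v$ has a feasible colouring with $2k-1$ colours.
\end{conjecture}

Write $m=m(G)$. Du, Gao, Hwang and Kim~\cite{DGHK} obtained the bound $\frac{41}{16}m+O(1)$, which was improved by Correa and Goemans~\cite{CG}. Feige and Singh~\cite{FS} proved that $\lceil 2.25k\rceil$ colours suffice in Conjecture~\ref{ConjFS}, and Khan and Singh~\cite{KS} that $\lceil 2.2223m\rceil$ suffice in Conjecture~\ref{ConjCR}. Sannyasi~\cite{San} obtained $1.693m+12$ for multigraphs whose underlying graph is a tree. Ngo and Vu~\cite{NV} showed that $\frac54m$ colours may be needed. A very recent preprint of Gajjala and Khan~\cite{GK} also concerns asymptotic bounds in terms of local bin packing. We have not been able to compare its theorems with ours. We use nothing from it, and claim no priority for any statement that it contains.

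In Section~\ref{SectionBipartite} we prove Conjecture~\ref{ConjCR} for all sufficiently large $m$, with $1.7m$ colours, and raise the lower bound to $\frac43m$. We also disprove Conjecture~\ref{ConjFS} for every $k\geq 2$, and show that it holds with $(2+o(1))k$ colours. In Section~\ref{SectionGeneral} we solve Problem~\ref{MainProblem} asymptotically for simple graphs with arbitrary weights and for weight-regular multigraphs. In both cases the answer is $(3+o(1))k$. All the upper bounds follow from one lemma, which is proved in Section~\ref{SectionProof}. The last section lists what remains open.

\section{Bipartite multigraphs}\label{SectionBipartite}

We start with lower bounds. The first observation turns examples with capacities into examples for majority colourings.

\begin{observation}\label{ObsPadding}
Suppose that $w(v)\leq kb(v)$ for every vertex $v$ of $G$. Then $G$ is contained in a $k$-admissible multigraph $G'$ whose $\frac1k$-majority edge-colourings all restrict to feasible colourings of $G$. If $G$ is simple or bipartite, then so is $G'$. If $b$ is constant, then $G'$ is weight-regular.
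\end{observation}

\begin{proof}
Take the Cartesian product of $G$ and $K_{k,k}$. Give each edge joining two copies of a vertex $v$ the weight $b(v)-w(v)/k$, and delete it if this is $0$. Every copy of $v$ now has total weight $kb(v)$.
\end{proof}

\begin{observation}\label{ObsFS}
Conjecture~\ref{ConjFS} is false for every $k\geq 2$.
\end{observation}

\begin{proof}
Let $\alpha=\frac12-\frac1{8k}$ and $\beta=\frac12+\frac1{4k}$, so that $\alpha+\beta>1$. One side of our multigraph consists of $u,u_1,\ldots,u_{2k-1}$, and the other of $y,z,v_1,\ldots,v_{2k-1}$. For each $i$, take an edge $uv_i$ of weight $\alpha$, $2k-2$ parallel edges $v_iu_i$ of weight $\beta$, and an edge $u_iz$ of weight $\beta$. Add an edge $uy$ of weight $\beta$. Then $w(u)=k-\frac{2k-3}{8k}<k$, and every other vertex has total weight at most $(2k-1)\beta<k$.

Suppose there is a feasible colouring with $2k-1$ colours. At each of $v_i$, $u_i$ and $z$, no two edges can share a colour, so every colour appears exactly once. Hence $uv_i$ and $u_iz$ have the same colour, namely the one missing from the edges $v_iu_i$. As the edges at $z$ have distinct colours, the edges $uv_i$ use all the colours. None is left for $uy$, a contradiction.
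\end{proof}

The next example repeats, along a long path, a conflict of the kind used by Ngo and Vu~\cite{NV}.

\begin{observation}\label{ObsFourThirds}
For every positive integer $m$ divisible by $3$ there is a weighted bipartite multigraph $G$ with unit capacities and $m(G)=m$ which has no feasible colouring with fewer than $\frac43m$ colours.
\end{observation}

\begin{proof}
Let $x=\frac23m$ and $0<\gamma_1<\cdots<\gamma_{x+1}<\frac16$. Take vertices $v_0,\ldots,v_{x+1}$. For $1\leq i\leq x+1$, join $v_{i-1}$ to $v_i$ by a set $E_i$ of $x$ parallel edges of weight $\frac12-\gamma_i$. For $1\leq i\leq x$, attach to $v_i$ a further $x$ pendant edges of weight $\frac12+\gamma_{i+1}$. At such a vertex $v_i$ we can pack each pendant edge with an edge of $E_{i+1}$, and pack $E_i$ in pairs. All weights exceed $\frac13$, so this is optimal, and $m(G)=\frac32x=m$.

Consider a feasible colouring with $C$ colours. Let $d_i\leq x/2$ be the number of colours used twice on $E_i$, so that $E_i$ uses $x-d_i$ colours. None of them appears on a pendant edge at $v_i$, because $\gamma_i<\gamma_{i+1}$. The pendant edges at $v_i$ have distinct colours, and a colour used twice on $E_{i+1}$ appears on no other edge at $v_i$. Thus
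\[ C\geq x+(x-d_i)+d_{i+1}\qquad\text{for } 1\leq i\leq x. \]
If $C<2x$, then $d_{i+1}\leq d_i-1$ for all these $i$, and so $d_{x+1}<0$, a contradiction.
\end{proof}

Our main result is the following.

\begin{theorem}\label{ThBipartite}
For every $\varepsilon>0$ there is $k_0$ such that the following holds for every weighted bipartite multigraph $G$ with unit capacities.
\begin{itemize}
\item[(a)] If $m(G)\geq k_0$, then $G$ has a feasible colouring with at most $(\frac{61}{36}+\varepsilon)m(G)$ colours.
\item[(b)] If $k\geq k_0$ and $w(v)\leq k$ for every $v$, then $G$ has a feasible colouring with at most $(2+\varepsilon)k$ colours.
\end{itemize}
\end{theorem}

Since $\frac{61}{36}<1.7$, part (a) confirms Conjecture~\ref{ConjCR} for all sufficiently large $m(G)$. By part (b), every $k$-admissible weight-regular bipartite multigraph has a $\frac1k$-majority edge-colouring with $(2+o(1))k$ colours. By Observations~\ref{ObsPadding} and~\ref{ObsFS}, some of them need at least $2k$.

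Let $v$ be an end of an edge $e$. We call $w(e)/b(v)$ the \textit{size} of $e$ at $v$. The \textit{load} of a colour at $v$ is the total size at $v$ of the edges of this colour. The \textit{cost} of $e$ at $v$ is
\[ h(e,v)=\frac{1}{\lfloor b(v)/w(e)\rfloor}. \]
This is the harmonic rounding of Lee and Lee~\cite{LL}. An edge of cost $1/j$ has size in $(\frac1{j+1},\frac1j]$. Its cost is therefore at least its size, and at most $1+\frac1j\leq2$ times its size.

The lemma below treats two kinds of edges. Those in $F$ may have any multiplicities, but each of them is charged a whole colour. Those in $S$ are charged only their cost, but must be spread over many pairs of vertices. The point is that the two kinds can share one palette with almost no loss.

\begin{lemma}\label{MainLemma}
For every $\varepsilon\in(0,1)$ and every positive integer $\lambda$ there is $D_0$ such that the following holds for all $D\geq D_0$. Let $G$ be a weighted multigraph with capacities $b$, whose edges are partitioned into sets $F$ and $S$ so that
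\begin{itemize}
\item[(i)] $b(u)\leq\lambda b(v)$ whenever $u$ and $v$ are joined by an edge of $S$;
\item[(ii)] for all $u,v$, the edges of $S$ joining $u$ and $v$ have total cost at most $\lambda$ at $v$;
\item[(iii)] $D_v:=d_F(v)+\sum_{e\in S,\,e\ni v}h(e,v)\leq D$ for every vertex $v$.
\end{itemize}
Let $\kappa=1$ if $F$ forms a bipartite multigraph, and $\kappa=\frac32$ otherwise. Then $G$ has a feasible colouring with at most $(\kappa+\varepsilon)D$ colours, of which at most $D_v+\varepsilon D$ appear at each vertex $v$.
\end{lemma}

For unit capacities we can always reach this situation by gluing parallel edges together. Parallel edges were packed by harmonic classes already by Sannyasi~\cite{San}.

\begin{corollary}\label{CorHarmonic}
For every $\varepsilon>0$ there is $H_0$ such that the following holds for all $H\geq H_0$. Let $G$ be a weighted multigraph with unit capacities in which the edges at each vertex have total cost at most $H$. Then $G$ has a feasible colouring with at most $(\frac32+\varepsilon)H$ colours. If $G$ is bipartite, then $(1+\varepsilon)H$ colours suffice.
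\end{corollary}

\begin{proof}
Each edge has the same cost at both ends. Fix an integer $\lambda\geq2$ and consider the edges joining a given pair of vertices. For each $j<\lambda$, form as many disjoint groups of $j$ edges of cost $1/j$ as possible. Then consider the edges of cost at most $1/\lambda$. As long as the ungrouped ones among them have total cost above $1$, form a group of them with total cost in $(1-\frac1\lambda,1]$. The edges left ungrouped between our two vertices have total cost at most $\lambda$.

Do this for all pairs, and replace each group by one edge carrying its total weight, which is at most $1$. Let $F$ consist of these new edges and $S$ of the ungrouped ones. Every group has cost at least $1-\frac1\lambda$, so Lemma~\ref{MainLemma} applies with $D=\frac{\lambda}{\lambda-1}H$ and with $\frac1\lambda$ in place of $\varepsilon$, provided that $H$ is large. Giving all edges of a group the colour of its new edge, we obtain a feasible colouring of $G$ with at most $(\kappa+\frac1\lambda)\frac{\lambda}{\lambda-1}H$ colours. This is at most $(\kappa+\varepsilon)H$ if $\lambda$ was chosen large enough.
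\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThBipartite}]
In part (b), the total cost at each vertex is at most $2k$, and we apply Corollary~\ref{CorHarmonic} with $H=2k$.

For part (a), it suffices by the same corollary to show that the edges in one unit bin have total cost at most $\frac{61}{36}$. If none of them has weight above $\frac12$, the total cost is at most $\frac32$. Otherwise one edge has cost $1$, and the others have total weight below $\frac12$. If none of the others has weight above $\frac13$, the total cost is at most $1+\frac43\cdot\frac12=\frac53$. In the remaining case a second edge has cost $\frac12$, and the rest have total weight below $\frac16$. The total cost is then at most $1+\frac12+\frac76\cdot\frac16=\frac{61}{36}$.
\end{proof}

\section{General graphs}\label{SectionGeneral}

Without weight-regularity, or without bipartiteness, the constant $2$ is no longer correct.

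\begin{observation}\label{ObsGeneral}
For every $k\geq2$ there is a $k$-admissible simple bipartite graph which has no $\frac1k$-majority edge-colouring with fewer than $3k-2$ colours. There is also a $k$-admissible weight-regular multigraph with this property.
\end{observation}

\begin{proof}
By Observation~\ref{ObsPadding}, it suffices to give examples with capacities in which $w(v)\leq kb(v)$ for all $v$.

Take a set $U$ of more than $(2k-2)\binom{3k-3}{k-1}$ vertices, each with $k-1$ pendant edges of weight $1$. All these vertices, including the leaves, have capacity $1$. For every $X\subseteq U$ with $|X|=2k-1$, add a vertex $v_X$ of capacity $(2-\frac1k)\gamma$ and join it to the members of $X$ by edges of weight $\gamma$. Here $\gamma>0$ is so small that $w(u)\leq k$ for all $u\in U$. In a feasible colouring with $3k-3$ colours, there would be a set $X$ whose members all have the same $k-1$ colours on their pendant edges. The $2k-1$ edges at $v_X$ must avoid these colours and be coloured differently from each other, which is impossible.

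For the second example, take a triangle with unit capacities and with edge multiplicities $k-1$, $k-1$ and $k$. If every edge has weight $\frac{k}{2k-1}$, then no two edges can share a colour.
\end{proof}

Both examples are asymptotically the worst possible.

\begin{theorem}\label{ThGeneral}
For every $\varepsilon>0$ and all sufficiently large $k$, every $k$-admissible weighted multigraph which is simple or weight-regular has a $\frac1k$-majority edge-colouring with at most $(3+\varepsilon)k$ colours.
\end{theorem}

We say that a colour is \textit{blocked} for an uncoloured edge $e$ at its end $v$ if giving it to $e$ would raise its load at $v$ above $1$. The following standard remark will be used twice.

\begin{observation}\label{ObsGreedy}
Suppose that a colour is blocked for $e$ at $v$, and that all edges of this colour at $v$ are at least as heavy as $e$. Then its load at $v$ exceeds $\frac12$.
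\end{observation}

\begin{proof}
If $e$ has size $\sigma\leq 1$ at $v$, then the load exceeds $1-\sigma$. It is thus positive, and hence also at least $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThGeneral}]
Put $b(v)=w(v)/k$, so that the sizes at each vertex add up to $k$. The weight-regular case follows from Corollary~\ref{CorHarmonic} with $H=2k$.

Let $G$ be simple. It suffices to find, for $\varepsilon\in(0,1)$ and large $k$, a feasible colouring from a palette of $\lfloor(3+3\varepsilon)k\rfloor+1$ colours. Let $\lambda=\lceil1/\varepsilon\rceil+1$. Let $S$ be the set of edges whose ends have capacities within a factor $\lambda$ of each other, and let $\sigma_v$ be the total size at $v$ of the edges of $S$. Apply Lemma~\ref{MainLemma} to the graph formed by $S$, with $F=\emptyset$ and $D=2k$. It colours $S$ with at most $(2+2\varepsilon)k$ colours, of which at most $2\sigma_v+2\varepsilon k$ appear at each vertex $v$.

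We colour the other edges greedily, in order of non-increasing weight. Let $e=uv$ be the next one, with $b(u)>\lambda b(v)$. As $w(e)\leq b(v)$, the size of $e$ at $u$ is below $1/\lambda$. Hence at most $k/(1-\frac1\lambda)\leq(1+\varepsilon)k$ colours are blocked at $u$. A colour blocked at $v$ either appears there on an edge of $S$, or, by Observation~\ref{ObsGreedy}, has load above $\frac12$ made up of edges outside $S$. So at most
\[ (2\sigma_v+2\varepsilon k)+2(k-\sigma_v)=(2+2\varepsilon)k \]
colours are blocked at $v$. Some colour of the palette is therefore available for $e$.
\end{proof}

\section{Proof of Lemma~\ref{MainLemma}}\label{SectionProof}

We shall colour $F$ properly, and let each vertex reserve each of its missing colours for one class of its edges in $S$. An edge of $S$ may receive a colour only if both its ends have reserved that colour for it. The difficulty is that all neighbours of a vertex might miss the same few colours. We overcome it by swapping colours along alternating paths. However long such a path is, a swap changes the reservations only at its two ends, so choosing the swaps is a sparse discrepancy problem. The edges of $S$ are then coloured in a bounded number of rounds, in the spirit of the semi-random method.

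We need two known rounding lemmas, and include their short proofs. The first is a weak form of a theorem of Harvey~\cite{Harvey}.

\begin{lemma}\label{LemmaSigns}
Let $D$ be sufficiently large. Let $A$ be a real matrix with entries in $[-1,1]$ in which every row and every column has $\ell_1$-norm at most $D$. Then $\|A\xi\|_\infty\leq5D^{2/3}$ for some vector $\xi$ with entries $\pm1$.
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly, and let $\theta=D^{-1/3}$. An entry has \textit{level} $i\geq0$ if its absolute value lies in $(2^{-i-1},2^{-i}]$. Suppose that a row has $n\geq1$ entries of level $i$, with absolute values adding up to $\sigma$. The bad event for this row and level is that these entries contribute more than $\theta\sigma+2^{-i/2}D^{2/3}$, in absolute value, to the corresponding coordinate of $A\xi$. Their squares add up to at most $2^{-i}\sigma$, and $\sigma\geq2^{-i-1}n$. By Hoeffding's inequality, the bad event has probability at most
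\[ 2\exp\left(-\frac{(\theta\sigma+2^{-i/2}D^{2/3})^2}{2^{1-i}\sigma}\right)\leq x_i\,e^{-\theta^2n/4},\qquad\text{where } x_i=2\exp\left(-2^{i/2}D^{1/3}\right). \]

Assign the number $x_i$ to this event. Each sign is involved in at most $2^{j+1}D$ events of level $j$. For large $D$ we have $\sum_{j\geq0}2^{j+1}Dx_j\leq\theta^2/8$, and $1-x_j\geq e^{-2x_j}$ for all $j$. So the product of the numbers $1-x_j$ over all events sharing a sign with ours is at least $e^{-\theta^2n/4}$. By the general Lov\'asz Local Lemma (see~\cite{AS}), some choice of signs avoids all bad events. For this choice, $\|A\xi\|_\infty\leq\theta D+D^{2/3}\sum_{i\geq0}2^{-i/2}\leq5D^{2/3}$.
\end{proof}

The second is a standard variant of the theorem of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{LemmaBF}
Let $A$ be a real matrix with $n$ columns, each of $\ell_1$-norm at most $\Delta$, and let $x\in[0,1]^n$. Suppose we are given a possibly empty family of disjoint sets of coordinates, on each of which $x$ has an integer sum. Then there is $y\in\{0,1\}^n$ which has the same sums on these sets, agrees with $x$ wherever $x$ is an integer, and satisfies $\|A(y-x)\|_\infty\leq2\Delta$.
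\end{lemma}

\begin{proof}
Suppose that the current vector has $f>0$ fractional coordinates. Call a row \textit{active} if its $\ell_1$-norm on these coordinates exceeds $2\Delta$. There are fewer than $f/2$ active rows. A given set which contains a fractional coordinate contains at least two, so there are at most $f/2$ such sets. Hence we can move the fractional coordinates along a line, preserving the values of the active rows and the sums on the given sets, until one of them becomes an integer. We repeat this as long as $f>0$. Once a row is not active, its value changes by at most $2\Delta$ in total.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{MainLemma}]
Let $\eta=\varepsilon/9$, $J=\lceil32/\eta\rceil$ and $P=2(\lambda^2J^2+1)$. Fix a power of two $L=2^\ell\geq3(P+2)/\eta$, and put
\[ r_0=\left\lceil\frac{44L^2}{\eta}\right\rceil,\qquad T=\left\lceil\frac{r_0+18PL}{\eta}\right\rceil. \]
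These numbers depend only on $\varepsilon$ and $\lambda$, and we assume that $D$ is large in terms of them. Finally, let
\[ s=\left\lceil\frac{(1+3\eta)\kappa D}{LT}\right\rceil,\qquad t=sT. \]
Note that $(1+3\eta)\kappa D\leq tL\leq3D$.

\smallskip\noindent\textit{Ports.}
Orient the edges of $S$ arbitrarily. Call an edge of $S$ \textit{tiny} if its size is at most $1/J$ at both ends. The tiny edges form one \textit{type}. The type of any other edge of $S$ is the ordered pair of its costs at its tail and at its head. By (i), both sizes of such an edge exceed $1/(\lambda J)$, so there are at most $\lambda^2J^2+1$ types.

At each vertex, divide the edges of $S$ according to their type and direction. This gives at most $P$ non-empty classes, which we call the \textit{ports} of this vertex. Every edge $e\in S$ lies in one outgoing and one incoming port. If these are $p$ and $q$, in either order, we write $e=pq$, and denote by $h(e,p)$ the cost of $e$ at the vertex of $p$. By (i),
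\begin{equation}\label{EqRatio}
h(e,p)\leq2\lambda\,h(e,q).
\end{equation}
For each port $p$ let
\[ d_p=\sum_{e\in p}h(e,p),\qquad n_p=\left\lfloor\frac{(1+\eta)d_p}{t}\right\rfloor+1. \]

\smallskip\noindent\textit{Blocks.}
We partition $F$ into \textit{blocks} $F_1,\ldots,F_t$ with $d_{F_i}(v)\leq d_F(v)/t+2$ for all $i$ and $v$. To do so, orient $F$ arbitrarily. At each vertex, divide the outgoing edges into as few groups of size at most $t$ as possible, and do the same with the incoming edges. The groups are the vertices of a bipartite multigraph with edge set $F$ and maximum degree at most $t$. By K\H{o}nig's theorem it splits into $t$ matchings, which we take as the blocks. For all $i$ and $v$ we then have
\begin{equation}\label{EqRoom}
d_{F_i}(v)+\sum_{p\text{ at }v}n_p\leq\frac{(1+\eta)D}{t}+P+2\leq(1-\eta)\frac{L}{\kappa}+\frac{\eta L}{3}\leq\frac L\kappa.
\end{equation}

A multigraph of maximum degree $\Delta$ has a proper edge-colouring with $\lfloor\frac32\Delta\rfloor$ colours by Shannon's theorem~\cite{Shannon}, and with $\Delta$ colours if it is bipartite. So by~\eqref{EqRoom} we can colour each block properly from its own palette of $L$ colours, these palettes being disjoint.

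For each block, each vertex $v$ of $G$ and each colour of this block missing at $v$, attach to $v$ a \textit{dummy edge} of this colour, leading to a new leaf. For each port $p$ of $v$, label $n_p$ of these dummy edges with $p$. By~\eqref{EqRoom} this can be done with no edge labelled twice. Put $a_p(c)=1$ if some dummy edge labelled $p$ has colour $c$, and $a_p(c)=0$ otherwise. The labels stay on their edges when a block is recoloured, so $a_p(c)=1$ always holds for exactly $n_p$ colours of each block.

We shall colour most of $S$ so that, for every port $p$ and colour $c$,
\begin{equation}\label{EqRule}
\sum_{e\in p\text{ coloured }c}h(e,p)\leq a_p(c).
\end{equation}
This guarantees feasibility. Indeed, at a given vertex each colour will appear either on a single edge of $F$ and nowhere else, or only on edges of one port, with total cost at most $1$.

\smallskip\noindent\textit{Rounds.}
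The rounds are numbered $r=T,T-1,\ldots,r_0+1$. Each uses the $N=sL$ colours of $s$ blocks not used in earlier rounds. Let $R_p$ denote the sum of $h(e,p)$ over the currently uncoloured edges $e\in p$. We shall ensure that at the start of round $r$,
\begin{equation}\label{EqInvariant}
R_p\leq\frac{r}{T}\,d_p+6sL^2\qquad\text{for every port }p.
\end{equation}
This is clear for $r=T$. Consider round $r$. For ports $p$ and $q$, let $\mu_{pq}$ be the sum of $h(e,p)$ over the uncoloured edges $e=pq$. By (ii), (iii) and~\eqref{EqRatio},
\begin{equation}\label{EqMu}
\mu_{pq}\leq\lambda,\qquad\sum_q\mu_{pq}=R_p\leq D,\qquad\sum_p\mu_{pq}\leq2\lambda D.
\end{equation}
We measure how well a colour $c$ is represented at the far ends of the edges of $p$ by
\[ \varphi_p(c)=\sum_q\mu_{pq}\frac{a_q(c)}{n_q}. \]

\begin{claim}\label{ClaimMix}
Each block of this round, together with its dummy edges, can be properly recoloured from its palette so that $|\varphi_p(c)-R_p/L|\leq N$ for every port $p$ and every colour $c$ of the block.
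\end{claim}

\begin{proof}
Fix two colours $c,c'$ of the block. Every vertex of $G$ meets exactly one edge of each of them. So the edges of these two colours form cycles and paths, and their dummy edges are precisely the two end edges of each path. We may swap $c$ and $c'$ on any set of these paths. This keeps the colouring proper and does not change $\varphi_p(c)+\varphi_p(c')$. Put $\xi_Q=-1$ if a path $Q$ is swapped, and $\xi_Q=1$ otherwise. After the swaps,
\[ \varphi_p(c)-\varphi_p(c')=\sum_QA_{pQ}\,\xi_Q. \]
Here an end edge of $Q$ labelled $q$ contributes $\mu_{pq}/n_q$ to $A_{pQ}$ if its colour before the swaps is $c$, and $-\mu_{pq}/n_q$ if it is $c'$. Unlabelled end edges contribute nothing.

By~\eqref{EqMu}, the entries of $A$ have absolute value at most $2\lambda$, and its columns have $\ell_1$-norm at most $4\lambda D$. Its rows have $\ell_1$-norm at most $D$, since the block has only $n_q$ dummy edges labelled $q$. Lemma~\ref{LemmaSigns}, applied to $A/(4\lambda)$, gives swaps after which $|\varphi_p(c)-\varphi_p(c')|\leq20\lambda D^{2/3}$ for all $p$ simultaneously. In other words, we can replace both $\varphi_p(c)$ and $\varphi_p(c')$ by their mean, up to an error of at most $10\lambda D^{2/3}$, without affecting other colours.

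Identify the palette with $\{0,1\}^\ell$. For $i=1,\ldots,\ell$ in turn, perform this operation on every pair of colours which differ only in coordinate $i$. Without the errors, these $\ell$ stages would replace every $\varphi_p(c)$ by the mean of $\varphi_p$ over the palette, which is $R_p/L$. Averaging does not increase the largest error already made. So the final error is at most $10\lambda\ell D^{2/3}\leq D/T\leq N$.
\end{proof}

Recolour the $s$ blocks in this way. They will not be changed again.

\begin{claim}\label{ClaimRound}
Some of the uncoloured edges can be given colours of this round so that~\eqref{EqRule} holds and every $R_p$ decreases by at least $(R_p-5sL^2)/r-1$.
\end{claim}

\begin{proof}
We first choose a \textit{proposed colour} $c(e)$ for every uncoloured edge $e$. Take a variable of value $1/N$ for each such edge $e$ and each colour $c$ of this round, and let the variables of each edge form one of the given sets in Lemma~\ref{LemmaBF}. Take a row for each pair $(p,c)$. If $e=pq$, the variable $(e,c)$ has coefficient $h(e,p)a_q(c)/n_q$ in row $(p,c)$, the symmetric coefficient in row $(q,c)$, and coefficient $0$ elsewhere. Every column has $\ell_1$-norm at most $2$, and row $(p,c)$ has value $\varphi_p(c)/N$. By Lemma~\ref{LemmaBF} and Claim~\ref{ClaimMix}, we can choose the proposed colours so that for all $p$ and $c$,
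\begin{equation}\label{EqProposal}
\Bigg|\sum_{e=pq:\ c(e)=c}h(e,p)\frac{a_q(c)}{n_q}-\frac{R_p}{LN}\Bigg|\leq5,
\end{equation}
where the sum is over the uncoloured edges of $p$ with proposed colour $c$.

We next accept the proposals fractionally. For an uncoloured edge $e=pq$ with $c(e)=c$, let
\[ z_e=\frac{L^2}{r}\cdot\frac{a_p(c)}{n_p}\cdot\frac{a_q(c)}{n_q}. \]
As $r>r_0\geq L^2$, we have $z_e\in[0,1]$. Let $Z_{p,c}$ be the sum of $h(e,p)z_e$ over the uncoloured edges $e\in p$ with $c(e)=c$. If $a_p(c)=0$, all these $z_e$ vanish. If $a_p(c)=1$, then~\eqref{EqProposal} and $N=sL$ give
\begin{equation}\label{EqZ}
\left|Z_{p,c}-\frac{R_p}{rsn_p}\right|\leq\frac{5L^2}{rn_p}.
\end{equation}
Together with~\eqref{EqInvariant}, this yields
\begin{equation}\label{EqUpper}
Z_{p,c}\leq\frac{d_p}{tn_p}+\frac{11L^2}{r}\leq\frac1{1+\eta}+\frac\eta4\leq1-\frac\eta4.
\end{equation}
Exactly $sn_p$ colours of this round have $a_p(c)=1$, so~\eqref{EqZ} also yields
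\begin{equation}\label{EqLower}
\sum_cZ_{p,c}\geq\frac{R_p-5sL^2}{r}.
\end{equation}

It remains to round every $z_e$ to $0$ or $1$, leaving zeros unchanged, so that no $Z_{p,c}$ exceeds $1$ and no sum $\sum_cZ_{p,c}$ decreases by more than $1$. The edges rounded to $1$ then receive their proposed colours, and the claim follows from~\eqref{EqLower}. Since each port contains edges of one type only, we may treat the types separately.

Tiny edges have cost at most $1/J$ at both ends. We apply Lemma~\ref{LemmaBF} to them, with no given sets, and with one row for each $Z_{p,c}$ and one for each $\sum_cZ_{p,c}$. The columns have $\ell_1$-norm at most $4/J$, so each of these quantities changes by at most $8/J\leq\eta/4$. By~\eqref{EqUpper}, this suffices.

For any other type, all edges of a port $p$ have the same cost $1/j_p$ at its vertex, where $j_p$ is an integer. For every uncoloured edge $e$ of this type, with outgoing port $p$, incoming port $q$ and proposed colour $c$, send $z_e$ units of flow along the route
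\[ \text{source}\to p\to(p,c)\xrightarrow{\ e\ }(q,c)\to q\to\text{sink}. \]
The middle arc is private to $e$, while the other arcs are shared. For every port $p$, the arc between $p$ and $(p,c)$ carries $j_pZ_{p,c}\leq j_p$ units, and the arc between $p$ and the source or sink carries $j_p\sum_cZ_{p,c}$ units. By the integrality theorem for flows, there is an integral flow whose value on every arc is the floor or the ceiling of the present one. Its values on the middle arcs give the required rounding.
\end{proof}

By Claim~\ref{ClaimRound} and~\eqref{EqInvariant}, the value of $R_p$ after round $r$ is at most
\[ \left(1-\frac1r\right)\left(\frac rT\,d_p+6sL^2\right)+\frac{5sL^2}{r}+1=\frac{r-1}{T}\,d_p+6sL^2-\frac{sL^2}{r}+1. \]
As $sL^2\geq T\geq r$ for large $D$, we obtain~\eqref{EqInvariant} with $r-1$ in place of $r$.

\smallskip\noindent\textit{The remaining edges.}
After the last round, \eqref{EqInvariant} holds with $r=r_0$. So the uncoloured edges at any vertex have total cost, and hence total size, at most
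\[ \frac{r_0}{T}D+6PsL^2\leq\frac{r_0+18PL}{T}D\leq\eta D. \]
We colour them greedily, in order of non-increasing weight, using $\lfloor4\eta D\rfloor+1$ new colours. By Observation~\ref{ObsGreedy}, at most $2\eta D$ of these colours are blocked at each end of an edge, so this succeeds.

Deleting the dummy edges, we are left with a feasible colouring of $G$. For large $D$, the number of colours is at most
\[ tL+4\eta D+1\leq(1+3\eta)\kappa D+LT+4\eta D+1\leq(\kappa+9\eta)D=(\kappa+\varepsilon)D. \]
Finally, $tP\leq3DP/L\leq\eta D$. By~\eqref{EqRule}, the number of colours appearing at a vertex $v$ is therefore at most
\[ d_F(v)+t\sum_{p\text{ at }v}n_p+4\eta D+1\leq(1+\eta)D_v+tP+4\eta D+1\leq D_v+\varepsilon D. \]
This completes the proof of Lemma~\ref{MainLemma}.
\end{proof}

\section{Concluding remarks}

Our proof of Conjecture~\ref{ConjCR} requires $m(G)$ to exceed an absolute constant. This constant does not depend on the number of vertices, the multiplicities or the weights, but it is large, and we have not tried to optimise it. The argument does not settle the conjecture for small $m(G)$.

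For large $m(G)$, the factor $2$ in Conjecture~\ref{ConjCR} is not the right one. By Observation~\ref{ObsFourThirds} and Theorem~\ref{ThBipartite}, the best asymptotic factor lies between $\frac43$ and $\frac{61}{36}$. The exact analysis of harmonic rounding in~\cite{LL} would lower the upper bound only slightly, to $1.691\ldots$. To go further, one would have to let edges from several large parallel classes share a colour at the same vertex, which Lemma~\ref{MainLemma} does not provide.

Observation~\ref{ObsFS} exceeds the bound in Conjecture~\ref{ConjFS} by a single colour. We do not know whether $2k$, or at least $2k+O(1)$, colours always suffice there.

Finally, Theorem~\ref{ThGeneral} leaves out multigraphs which are neither simple nor weight-regular. For these, the greedy algorithm and Observation~\ref{ObsGreedy} give a bound of $4k$ colours. It would be interesting to know whether the two obstructions in Observation~\ref{ObsGeneral} can be combined, or whether $(3+o(1))k$ is the answer to Problem~\ref{MainProblem} for all multigraphs.

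\end{document}
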